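\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\FF}{\boldsymbol{F}}
\newcommand{\error}{\boldsymbol{\varepsilon}}
\newcommand{\curl}{\nabla\wedge}

\begin{document}

\title[A short proof of strong alignment]{A short proof of the strong alignment
of micro-rotation and vorticity in $3D$ micropolar flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a micropolar fluid, the difference between the micro-rotation and half the
vorticity decays faster than the vorticity itself. We give a short proof of this
result of Guterres, Melo, Niche, Perusato and Zingano, including their upper and
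lower bounds for derivatives of all orders. We keep the difference in the energy
identity, where it allows a single Fourier splitting inequality to control both
unknowns through the $L^2$ norm of the velocity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equations for micropolar fluids}
The model of Eringen \cite{E} describes a fluid that carries small rigid rotating
particles. The velocity $\uu$, the pressure $p$ and the micro-rotation $\ww$
satisfy, in $\RR^3\times(0,\infty)$,
\begin{align}
\partial_t\uu+\uu\cdot\nabla\uu+\nabla p
  &=(\mu+\chi)\Delta\uu+2\chi\curl\ww, \qquad \nabla\cdot\uu=0,\label{eq:u}\\
\partial_t\ww+\uu\cdot\nabla\ww
  &=\nu\Delta\ww+\kappa\nabla(\nabla\cdot\ww)-4\chi\ww+2\chi\curl\uu,\label{eq:w}
\end{align}
with constant viscosities $\mu,\nu,\chi>0$ and $\kappa\ge0$. Throughout,
$\zz=(\uu,\ww)$ is a Leray--Hopf solution with data $\zz_0\in L^2_\sigma\times L^2$.
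By this we mean a weak solution in $C_{\sf w}([0,\infty),L^2)\cap
L^2((0,\infty),\dot H^1)$ that satisfies the energy inequality of the system from
time $0$ and from almost every later time. Writing $\|\cdot\|$ for the $L^2$ norm
and $\gamma=\min\{\mu,\nu\}$, we have in particular
\begin{equation}\label{eq:leray}
\|\zz(t)\|^2+\gamma\int_0^t\|D\zz(\tau)\|^2\,d\tau\le\|\zz_0\|^2,\qquad t>0.
\end{equation}
For the existence theory see Galdi and Rionero \cite{GR} and \L ukaszewicz
\cite{Lu}. Guterres, Nunes and Perusato \cite{GNP} showed that
$\|\ww(t)\|=o(t^{-1/2})$. Decay rates for particular classes of data were obtained
by Braz e Silva, Cruz, Freitas and P.~Zingano \cite{BCFZ} and by Niche and Perusato
\cite{NP}, among others.

\subsection{Physical motivation}
The fluid turns locally with angular velocity $\frac12\curl\uu$, so the particles
spin relative to it with angular velocity
\begin{equation}\label{eq:error}
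\error=\ww-\tfrac12\curl\uu .
\end{equation}
The vortex viscosity $\chi$ acts as a friction on this relative motion. Indeed,
since $\Delta\uu=-\curl(\curl\uu)$, the system can be written as
\begin{align}
\partial_t\uu+\uu\cdot\nabla\uu+\nabla p&=\mu\Delta\uu+2\chi\curl\error,\label{eq:u2}\\
\partial_t\ww+\uu\cdot\nabla\ww&=\nu\Delta\ww+\kappa\nabla(\nabla\cdot\ww)-4\chi\error.
\label{eq:w2}
\end{align}
One therefore expects $\error$ to become negligible compared with $\ww$ and
$\curl\uu$. Guterres, Melo, Niche, Perusato and P.~Zingano \cite{GMNPZ} proved this
and called it strong alignment. Our purpose is to give a simpler proof.

\subsection{Main results}
The statements below are the main results of \cite{GMNPZ}, with the dependence of
the constants made explicit. We assume that for some $\alpha\ge0$, $C_0>0$ and
$T_0\ge0$
\begin{equation}\label{eq:upper}
\|\uu(t)\|\le C_0\,t^{-\alpha},\qquad t\ge T_0 .
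\end{equation}
(Taking $C_0>0$ is no restriction, as $C_0$ may be increased.) We refer to
$\alpha,C_0,T_0,\mu,\nu,\chi$ and $\|\zz_0\|$ as the \emph{parameters}.

\begin{Theorem}\label{thm:upper}
Assume \eqref{eq:upper}. For each $m\ge0$ there are $c=c(m,\alpha)$ and a time
$T_m$, depending only on $m$ and the parameters, such that for $t\ge T_m$
\[
\|D^m\uu(t)\|\le c\,C_0\,\mu^{-\frac m2}\,t^{-(\alpha+\frac m2)},\qquad
\|D^m\ww(t)\|\le c\,C_0\,\mu^{-\frac{m+1}2}\,t^{-(\alpha+\frac{m+1}2)}.
\]
\end{Theorem}

\begin{Theorem}\label{thm:error}
Assume \eqref{eq:upper}. For each $m\ge0$ there are $c=c(m,\alpha)$ and a time
$T'_m$, depending only on $m$ and the parameters, such that for $t\ge T'_m$
\[
\|D^m\error(t)\|\le C_1\,|\mu-\nu|\,t^{-(\alpha+\frac{m+3}2)}
 +C_2\,t^{-(2\alpha+\frac{m+3}2+\frac14)},
\]
where $C_1=c\,C_0\,\chi^{-1}\mu^{-\frac{m+3}2}$ and
$C_2=c\,C_0^2\,\chi^{-1}\mu^{-\frac{m+3}2-\frac14}$.
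\end{Theorem}

To compare $\error$ with the vorticity we also need lower bounds. These follow from
the additional hypothesis that, for some $\widetilde C_0>0$ and $t_0\ge0$,
\begin{equation}\label{eq:lower}
\|\uu(t)\|\ge\widetilde C_0\,t^{-\alpha},\qquad t>t_0 .
\end{equation}

\begin{Theorem}\label{thm:lower}
Assume \eqref{eq:upper} and \eqref{eq:lower} with $\alpha>0$, and let
$L=(2C_0/\widetilde C_0)^{1/\alpha}$. There is a time $T$, depending only on
$\widetilde C_0$, $t_0$ and the parameters, such that for all $m\ge1$ and $t\ge T$
\[
\|D^m\uu(t)\|\ge\widetilde C_0\,L^{-m(\alpha+\frac12)}\,\mu^{-\frac m2}\,
t^{-(\alpha+\frac m2)}.
\]
\end{Theorem}

\begin{Remark}
The times above depend on $\|\zz_0\|$. So do those of \cite{GMNPZ}, through $C_0$
and the regularity time. Here they do not depend on $\kappa$, and the time in
Theorem \ref{thm:lower} does not depend on $m$.
\end{Remark}

\begin{Corollary}\label{cor}
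Assume \eqref{eq:upper} and let $m\ge0$. For some constant $C$ and all large $t$,
\[
\|D^m\error(t)\|_{L^\infty}\le C\,|\mu-\nu|\,t^{-(\alpha+\frac m2+\frac94)}
+C\,t^{-(2\alpha+\frac m2+\frac52)}.
\]
If also $\alpha>0$ and \eqref{eq:lower} holds, then
$\|D^m\error(t)\|\le C\,t^{-1}\|D^m\curl\uu(t)\|$ for large $t$.
\end{Corollary}

\subsection{Sketch of the proof}
The proof in \cite{GMNPZ} improves the upper bounds in stages. An induction on $m$
gives the rate $t^{-m/2}$ for $D^m\zz$, and a separate estimate gives a better rate
for $D^m\ww$. Both are rederived in terms of $\|\zz(t/2)\|$, and \eqref{eq:upper} is
transferred from $\uu$ to $\ww$. The resulting constants depend on $\gamma$. To
replace $\gamma$ by $\mu$, the authors estimate $\error$, construct monotone
functionals containing $\int_t^\infty\|D^m\error\|^2d\tau$, and run a second
induction. A third induction gives the lower bounds.

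We avoid these stages by retaining the friction term $4\chi\|D^m\error\|^2$, which is
discarded in the energy estimates for $\zz$ in \cite{GMNPZ}. By \eqref{eq:error},
the dissipation then controls $\|D^m\ww\|^2$ itself, at all frequencies. Only the
low frequencies of $\uu$ escape, and these are bounded by \eqref{eq:upper}. Thus,
for any fixed $K>0$ and large $t$,
\begin{equation}\label{eq:key}
\frac{d}{dt}\|D^m\zz\|^2+\frac Kt\,\|D^m\zz\|^2
\le\frac Kt\Big(\frac{2K}{\mu t}\Big)^m\|\uu\|^2 .
\end{equation}
This inequality involves no viscosity other than $\mu$, and its right-hand side is
known by hypothesis. One integration bounds $D^m\zz$ for any given $m$. Next, we
write the damped equation for $\error$ so that its linear forcing involves $\uu$
only. A single estimate for this equation then yields both the bound for $\ww$ and
Theorem \ref{thm:error}. Finally, interpolation reduces the lower bounds to $m=1$.

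The tools we combine are known. Fourier splitting is due to M.E.~Schonbek \cite{S};
for higher derivatives see M.E.~Schonbek and Wiegner \cite{SW}. The argument for
eventual monotonicity goes back to Leray \cite{Le}; see Kreiss, Hagstrom, Lorenz and
P.~Zingano \cite{KHLZ}, Braz e Silva, J.~Zingano and P.~Zingano \cite{BZZ}, and
\cite{GNP}. The form \eqref{eq:u2}--\eqref{eq:w2} and the use of the damping in the
equation for $\error$ are taken from \cite{GMNPZ}. Our lower bound for $m=1$ follows
Guterres, Niche, Perusato and P.~Zingano \cite{GNPZ}, as does the one in
\cite{GMNPZ}. The friction term is classical. In two dimensions, an identity for the
difference of vorticity and micro-rotation was used by Brandolese, Busuioc, Iftimie
and Perusato \cite{BBIP} to show that the asymptotics are governed by $\mu$.

\subsection{Organization of this paper}
Section \ref{sec:prelim} lists the standard facts we use and derives the energy
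estimate. Section \ref{sec:proofs} contains the decay estimates.

\section{Mathematical preliminaries}\label{sec:prelim}

\subsection{Summary of notations}
We denote by $D^mf$ the array of all derivatives of order $m$ of $f$, so that
$\|D^mf\|=\||\xi|^m\widehat f\,\|$, and by $(\cdot,\cdot)$ the $L^2$ inner product.
We set
\[
E_m(t)=\|D^m\zz(t)\|^2=\|D^m\uu(t)\|^2+\|D^m\ww(t)\|^2 .
\]
As $\nabla\cdot\uu=0$, we have $\uu\cdot\nabla f=\nabla\cdot(\uu\otimes f)$ and
$\|D^m\curl\uu\|=\|D^{m+1}\uu\|$.

\subsection{Review of results}
Let $f$ and $g$ belong to every $H^j(\RR^3)$. We use the inequalities of Agmon and
Moser (for the latter see Majda and Bertozzi \cite[Lemma 3.4]{MB}),
\begin{align}
\|f\|_{L^\infty}&\le c\,\|f\|^{\frac14}\|D^2f\|^{\frac34},\label{eq:agmon}\\
\|D^k(f\otimes g)\|&\le c_k\big(\|f\|_{L^\infty}\|D^kg\|+\|g\|_{L^\infty}\|D^kf\|\big).
\label{eq:moser}
\end{align}
By Cauchy--Schwarz, $\|D^kf\|^2\le\|D^{k-1}f\|\,\|D^{k+1}f\|$. Hence, for $f\ne0$,
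\begin{equation}\label{eq:ratios}
r_k=\|D^{k+1}f\|/\|D^kf\|\quad\text{is nondecreasing in }k .
\end{equation}
The right-hand side of \eqref{eq:agmon} equals
$c\,(\|f\|\,\|Df\|)^{1/2}r_0^{1/4}r_1^{3/4}$, and so
\begin{equation}\label{eq:critical}
\|f\|_{L^\infty}\|D^kf\|\le c\,(\|f\|\,\|Df\|)^{\frac12}\,\|D^{k+1}f\|,\qquad k\ge1 .
\end{equation}

We also need the classical local theory, that is, local solvability in $H^1$,
parabolic smoothing and weak-strong uniqueness, in the following form.

\begin{itemize}
\item[(R)] For almost every $s>0$ there is $s'\in(s,\infty]$ such that
$\zz\in C([s,s'),H^1)$ and $\zz\in C^1((s,s'),H^j)$ for all $j$. If $s'<\infty$,
then $\|D\zz\|$ is unbounded on $[s,s')$.
\end{itemize}
Any $s$ with $\zz(s)\in H^1$ from which the energy inequality holds will do. See
\L ukaszewicz \cite{Lu}, Rojas-Medar \cite{RM} and Dong and Chen \cite{DC}. The
proofs are those for the Navier--Stokes equations (Robinson, Rodrigo and Sadowski
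\cite{RRS}), since the linear part of the system is symmetric, nonnegative and
strongly elliptic, with constant coefficients. Besides the equations, \eqref{eq:leray}
and (R) are the only properties of Leray--Hopf solutions that we use. Both are also
used in \cite{GMNPZ}.

\begin{Theorem}\label{thm:energy}
For each $n\ge1$ there is $\tau_n=\tau_n(\gamma,\|\zz_0\|)$ such that
$\zz\in C^1([\tau_n,\infty),H^j)$ for all $j$ and such that, for $0\le k\le n$ and
$t\ge\tau_n$,
\begin{equation}\label{eq:energy}
E_k'+\mu\|D^{k+1}\uu\|^2+\nu\|D^{k+1}\ww\|^2+8\chi\|D^k\error\|^2\le0
\end{equation}
and $E_k\le\gamma^{-k}\|\zz_0\|^2$.
\end{Theorem}

\noindent{\bf Proof.}
On an interval where $\zz$ is smooth, apply $D^k$ to \eqref{eq:u2} and \eqref{eq:w2}
and pair with $D^k\uu$ and $D^k\ww$. The coupling terms add up to
\[
2\chi(D^k\error,D^k\curl\uu)-4\chi(D^k\error,D^k\ww)=-4\chi\|D^k\error\|^2 .
\]
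Dropping the term in $\kappa$, which has a good sign, we get
\[
\tfrac12E_k'+\mu\|D^{k+1}\uu\|^2+\nu\|D^{k+1}\ww\|^2+4\chi\|D^k\error\|^2
\le-\big(D^k(\uu\cdot\nabla\zz),D^k\zz\big).
\]
The right-hand side vanishes for $k=0$. For $1\le k\le n$, integration by parts,
\eqref{eq:moser} and \eqref{eq:critical} bound it by
\[
\|D^k(\uu\otimes\zz)\|\,\|D^{k+1}\zz\|\le b\,(E_0E_1)^{\frac14}E_{k+1},\qquad b=b(n).
\]
Hence \eqref{eq:energy} holds for $0\le k\le n$ whenever
$E_0E_1\le\delta:=(\gamma/2b)^4$.

By \eqref{eq:leray}, $\int_0^\infty E_0E_1\,dt\le\gamma^{-1}\|\zz_0\|^4$. We may
therefore choose $s<S:=1+(\gamma\delta)^{-1}\|\zz_0\|^4$ as in (R) with
$E_0(s)E_1(s)<\delta$. As long as $E_0E_1<\delta$, both factors are nonincreasing
by \eqref{eq:energy}, so the product cannot reach $\delta$ on $[s,s')$. Thus $E_1$
stays bounded, $s'=\infty$, and \eqref{eq:energy} holds for all $t>s$. In
particular $E_0,\dots,E_n$ are nonincreasing there, and
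\[
\gamma E_{k+1}(S+k+1)\le\gamma\int_{S+k}^{S+k+1}E_{k+1}\,dt\le E_k(S+k),
\qquad 0\le k<n .
\]
Since $E_0\le\|\zz_0\|^2$, we can take $\tau_n=S+n$. \hfill$\Box$

\section{Proof of Theorems \ref{thm:upper}, \ref{thm:error} and \ref{thm:lower}}
\label{sec:proofs}

We assume \eqref{eq:upper} and introduce the amplitude and the diffusion length
\[
a=C_0\,t^{-\alpha},\qquad \ell=\sqrt{\mu t}.
\]
A time is \emph{large} if it exceeds a threshold that depends only on $m$ and the
parameters, and $C$ denotes constants with the same dependence. We write
$X\lesssim Y$ if $X\le cY$ for large $t$, with $c$ depending \emph{only on $m$ and
$\alpha$}. Note that $X\le Ct^{-\sigma}Y$ with $\sigma>0$ implies $X\lesssim Y$,
because $C$ can be absorbed by waiting longer.

\subsection{Preliminary results}
We begin with the Fourier splitting estimate.

\begin{Theorem}\label{thm:split}
For every $m\ge0$ we have $\|D^m\zz\|\lesssim a\,\ell^{-m}$.
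\end{Theorem}

\noindent{\bf Proof.}
Let $K=2\alpha+m+1$ and $\lambda=K/t$, and take
$t\ge t_1:=\max\{\tau_{m+1},T_0,K/\mu,K/(4\chi)\}$. Splitting the frequencies at
$|\xi|^2=2\lambda/\mu$ gives
\[
\lambda\|D^m\uu\|^2\le\frac\mu2\|D^{m+1}\uu\|^2
+\lambda\Big(\frac{2\lambda}\mu\Big)^m\|\uu\|^2 .
\]
Since $\ww=\frac12\curl\uu+\error$ and $\lambda\le\min\{\mu,4\chi\}$, we also have
\[
\lambda\|D^m\ww\|^2\le\frac\lambda2\|D^{m+1}\uu\|^2+2\lambda\|D^m\error\|^2
\le\frac\mu2\|D^{m+1}\uu\|^2+8\chi\|D^m\error\|^2 .
\]
Adding these two inequalities to \eqref{eq:energy} with $k=m$, we obtain
\eqref{eq:key}. By \eqref{eq:upper} and the choice of $K$, it follows that
\[
(t^KE_m)'\le M:=K\,(2K/\mu)^m\,C_0^2 .
\]
Hence $t^KE_m(t)\le t_1^K\gamma^{-m}\|\zz_0\|^2+Mt\le2Mt$ for large $t$. This says
that $E_m\le2K(2K)^ma^2\ell^{-2m}$. \hfill$\Box$

\medskip
Next we turn bounds for $\ww$ into bounds for $\error$.

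\begin{Theorem}\label{thm:damp}
Let $j\in\{0,1\}$, and suppose that $\|D^m\ww\|\lesssim a\,\ell^{-m-j}$ for every
$m\ge0$. Then, for every $m\ge0$,
\begin{equation}\label{eq:damp}
\chi\,\|D^m\error\|\lesssim|\mu-\nu|\,a\,\ell^{-m-3}+a^2\,\ell^{-m-j-\frac52}.
\end{equation}
\end{Theorem}

\noindent{\bf Proof.}
Subtract half the curl of \eqref{eq:u2} from \eqref{eq:w2}, and substitute
$\ww=\error+\frac12\curl\uu$ in the viscous terms. This gives
\[
\partial_t\error+4\chi\error
=\nu\Delta\error+\kappa\nabla(\nabla\cdot\error)-\chi\curl(\curl\error)+\FF,
\]
where
\[
\FF=\frac{\nu-\mu}2\,\Delta(\curl\uu)-\uu\cdot\nabla\ww
+\frac12\curl(\uu\cdot\nabla\uu).
\]
Apply $D^m$ and pair with $D^m\error$. The three second order terms in $\error$
contribute nonpositive amounts, so $y=\|D^m\error\|^2$ satisfies
\[
y'+8\chi y\le2\,\|D^m\FF\|\,y^{\frac12}\le4\chi y+\frac1{4\chi}\|D^m\FF\|^2 .
\]
Integrating over $[t/2,t]$, we find for large $t$
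\begin{equation}\label{eq:gronwall}
\|D^m\error(t)\|\le e^{-\chi t}\,\|D^m\error(t/2)\|
+\frac1{4\chi}\sup_{t/2\le\tau\le t}\|D^m\FF(\tau)\| .
\end{equation}
By \eqref{eq:agmon}, Theorem \ref{thm:split} and the hypothesis,
$\|\uu\|_{L^\infty}\lesssim a\,\ell^{-3/2}$ and
$\|\ww\|_{L^\infty}\lesssim a\,\ell^{-j-3/2}$. Then \eqref{eq:moser} yields
\begin{align*}
\|D^m\FF\|&\le|\mu-\nu|\,\|D^{m+3}\uu\|+\|D^{m+1}(\uu\otimes\ww)\|
+\|D^{m+2}(\uu\otimes\uu)\|\\
&\lesssim|\mu-\nu|\,a\,\ell^{-m-3}+a^2\ell^{-m-j-\frac52}+a^2\ell^{-m-\frac72}.
\end{align*}
Once $\ell\ge1$, the last term is at most the middle one. On $[t/2,t]$ the
quantities $a$ and $\ell$ vary by factors of at most $2^\alpha$ and $\sqrt2$.
Finally, by \eqref{eq:error} and Theorem \ref{thm:split}, the first term on the
right of \eqref{eq:gronwall} is at most $Ce^{-\chi t}$, which is less than
$\chi^{-1}a^2\ell^{-m-j-5/2}$ for large $t$. This proves \eqref{eq:damp}.
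\hfill$\Box$

\subsection{Proofs of main results}\mbox{}

\medskip
\noindent{\bf Proof of Theorem \ref{thm:upper}.}
Theorem \ref{thm:split} contains the bound for $\uu$. It also shows that Theorem
\ref{thm:damp} applies with $j=0$, which gives
$\|D^m\error\|\le Ct^{-3/4}\,a\,\ell^{-m-1}$ for large $t$. Therefore
\[
\|D^m\ww\|\le\tfrac12\|D^{m+1}\uu\|+\|D^m\error\|\lesssim a\,\ell^{-m-1},
\]
which is the bound for $\ww$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:error}.}
By Theorem \ref{thm:upper}, Theorem \ref{thm:damp} applies with $j=1$. In this case
\eqref{eq:damp} is the stated estimate. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:lower}.}
Here constants and thresholds may also depend on $\widetilde C_0$ and $t_0$. They do
not depend on $m$, as we apply Theorems \ref{thm:upper} and \ref{thm:error} only to
$D\uu$, $D\ww$ and $\error$. These theorems and \eqref{eq:u2} give, for large $t$,
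\[
-\frac d{dt}\|\uu\|^2=2\mu\|D\uu\|^2-4\chi(\error,\curl\uu)
\le2\mu E_1+Ct^{-2\alpha-2}.
\]
Since $\widetilde C_0\le C_0$ we have $L>1$, and by the choice of $L$ we have
$\|\uu(Lt)\|\le\frac12\widetilde C_0t^{-\alpha}$. Integrate over $[t,Lt]$. As $E_1$
is nonincreasing and $\|D\ww\|^2\le Ct^{-2\alpha-2}$, we obtain
\[
\tfrac34\widetilde C_0^{\,2}\,t^{-2\alpha}\le\|\uu(t)\|^2-\|\uu(Lt)\|^2
\le2\mu Lt\,\|D\uu(t)\|^2+Ct^{-2\alpha-1}.
\]
For large $t$ the last term is at most $\frac14\widetilde C_0^{\,2}t^{-2\alpha}$, so
\[
\|D\uu\|\ge\frac{\widetilde C_0\,t^{-\alpha}}{2\sqrt L\,\ell}
=L^{-\alpha-\frac12}\,a\,\ell^{-1}\ge L^{-\alpha-\frac12}\,\ell^{-1}\,\|\uu\| .
\]
By \eqref{eq:ratios}, $\|D^m\uu\|\ge(\|D\uu\|/\|\uu\|)^m\,\|\uu\|$ for every $m$.
Together with \eqref{eq:lower}, this is the result. \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
Apply \eqref{eq:agmon} to $D^m\error$, and use \eqref{eq:damp} with $j=1$ at the
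orders $m$ and $m+2$. This multiplies the bound of Theorem \ref{thm:error} by a
constant times $\ell^{-3/2}$, which is the first claim. The second follows by
comparing Theorem \ref{thm:error} with Theorem \ref{thm:lower} at order $m+1$.
\hfill$\Box$

\end{document}
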